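\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{{\bf T}}
\newcommand{\Tbar}{\overline{\bf T}}
\newcommand{\twp}{{\mathfrak L}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Weil-Petersson Axes from Convexity and Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daskalopoulos and Wentworth proved that every pseudo-Anosov mapping class translates a unique Weil-Petersson geodesic in Teichm\"uller space. We give a short proof, which needs neither an asymptotic expansion of the metric nor an analysis of limits of geodesics at the boundary strata. An axis exists in the metric completion because the action there is cocompact and has discrete orbits. It avoids the boundary because the logarithmic rate of blow-up of a length function is convex and takes no value between $0$ and $2$. We also recover the classification of Weil-Petersson isometries and the properness of sufficiently large subgroups.
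\end{abstract}

\maketitle

\section{Introduction}

An isometry of a negatively curved space is best understood through the points that it moves the least. Bers \cite{B2} derived Thurston's classification of mapping classes by finding such points for the Teichm\"uller metric. The Weil-Petersson metric has the advantage of negative curvature, but it is incomplete and its completion is not locally compact. One must therefore show both that a point of least displacement exists in the completion and that it does not lie on the boundary.

Let $\Sigma$ be an oriented surface of genus $g$ with $n$ punctures, where $3g-3+n>0$. We write $\Gamma$ for its mapping class group, $\T$ for its Teichm\"uller space, $d$ for the Weil-Petersson distance, and $\Tbar$ for the metric completion of $\T$. A path $u:\R\to\Tbar$ is {\bf $\gamma$-equivariant} if, for some $L>0$, we have $u(t+L)=\gamma u(t)$ for all $t$. The purpose of this paper is to give a simpler proof of the following result.

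\begin{Thm}[{\cite[Theorem 1.1]{DW}}]\label{T:axis}
Every pseudo-Anosov $\gamma\in\Gamma$ has a $\gamma$-equivariant complete Weil-Petersson geodesic in $\T$, and only one up to reparametrization.
\end{Thm}

This geodesic is the {\bf axis} $A_\gamma$. The theorem was first stated by Yamada (see \cite{Y} and the account in \cite{DW}), and it was proved by Daskalopoulos and Wentworth \cite{DW} and by Wolpert \cite{W4}. Both proofs have two substantial parts. One is the \emph{non-refraction} of geodesics, also first stated by Yamada: a geodesic in $\Tbar$ changes stratum only at its endpoints. It is derived from an expansion of the metric tensor near the boundary, with error estimates, followed by a rescaling argument. The other part produces an axis in $\Tbar$. In \cite[\S4]{DW} a limiting path in moduli space is lifted by induction over the strata, and in \cite[\S7]{W4} limits of geodesics are classified up to Dehn twisting. The later accounts of semisimplicity in \cite{Br2,H} quote the theorem from \cite{DW}.

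We keep this division into two parts and replace the argument for each.

For non-refraction (Theorem \ref{T:nodes}), fix a curve $\beta$ with length function $\ell_\beta$, and put
$$
\nu(p)=\limsup_{\varepsilon\to0}\
\frac{\inf\{\ell_\beta(x): x\in\T,\ d(x,p)<\varepsilon\}}{\log(1/\varepsilon)}\ ,\qquad p\in\Tbar\ .
$$
The definition imitates that of a Lelong number. Since $\ell_\beta$ and $d$ are convex, so is $\nu$. The Schwarz lemma shows that $\nu$ is finite. It vanishes if $\beta$ misses the nodes of $p$, and the collar lemma shows that it is at least $2$ otherwise. A finite convex function cannot jump in the interior of an interval, so the nodes cannot change there.

For existence (Proposition \ref{P:attained}), we observe that in \emph{any} cocompact isometric action with discrete orbits on a geodesic space, every element attains its least displacement. As in \cite{DW}, we take a limit of paths in the quotient, but we lift only finitely many of its points. The statement is analogous to Bridson's theorem on polyhedral isometries \cite{Br1}.

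The background we quote is listed in Section \ref{S:mcg} and in Propositions \ref{P:wolpert} and \ref{P:masur}. It consists of standard facts about surfaces and $CAT(0)$ spaces, the negativity of the curvature, Wolpert's convexity theorems, and Masur's identification of $\Tbar$ as a topological space. The earlier proofs use all of it as well.

The proof of Theorem \ref{T:axis} is complete at the end of Section \ref{S:existence}. In Section \ref{S:classification} we deduce the classification of mapping classes as Weil-Petersson isometries. In Section \ref{S:proper} we reprove the second main result of \cite{DW}, on which the existence theorem for harmonic maps in that paper rests.

\begin{Thm}[{\cite[Theorem 1.2]{DW}}]\label{T:proper}
Let $H\subset\Gamma$ be a finitely generated subgroup containing two independent pseudo-Anosov elements. Then $H$ is {\bf proper}: it has a finite generating set $\mathcal G$ such that
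$$
\{x\in\T : d(x,\gamma x)\leq M \text{ for all } \gamma\in\mathcal G\}
$$
is bounded for every $M$.
\end{Thm}

\section{Mapping Classes and Curves}\label{S:mcg}

A {\bf curve} is an isotopy class of essential nonperipheral simple closed curves on $\Sigma$. A {\bf multicurve} is a set, possibly empty, of pairwise disjoint curves. A curve {\bf crosses} a multicurve if it has positive geometric intersection number with one of its members.

A multicurve is determined by the set of curves that cross it. To see this, let $N,N'$ be multicurves and $c\in N\setminus N'$. If $c$ crosses $N'$, then $c$ crosses $N'$ but not $N$. If it does not, then $c$ is essential and nonperipheral in a component of $\Sigma\setminus N'$, and some curve in that component crosses $c$. That curve crosses $N$ but not $N'$.

For $x\in\T$, let $\ell_c(x)$ be the hyperbolic length of the curve $c$. If $\beta$ crosses $c$, the collar lemma \cite[Chapter 4]{Bu} gives $\sinh(\ell_\beta/2)\sinh(\ell_c/2)\geq1$. In particular,
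\begin{equation}\label{E:collar}
\ell_\beta\geq 2\log(1/\ell_c)\qquad\text{whenever } \ell_c\leq1\ .
\end{equation}

A mapping class is {\bf periodic} if it has finite order, and {\bf reducible} if it preserves a nonempty multicurve. By Thurston's classification \cite{FLP}, it is pseudo-Anosov exactly when it is neither. This is the only property of pseudo-Anosov classes used for Theorem \ref{T:axis}. Two pseudo-Anosov classes are {\bf independent} if their fixed sets in the space of projective measured foliations differ. A pseudo-Anosov class has the same two fixed points as each of its nonzero powers, so independent classes have no nontrivial power in common.

\section{The Weil-Petersson Metric}\label{S:wp}

The Weil-Petersson metric is dual to the hyperbolic $L^2$ norm on holomorphic quadratic differentials. By the Cauchy-Schwarz inequality, a tangent vector represented by a bounded Beltrami differential $\mu$ therefore satisfies
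\begin{equation}\label{E:norm}
\Vert[\mu]\Vert^2\leq\int|\mu|^2\,dA\ ,
\end{equation}
where $dA$ is hyperbolic area. The group $\Gamma$ acts on $\T$ isometrically and properly discontinuously. We use the following two groups of classical results.

\begin{Prop}[\cite{T,W2,W3}]\label{P:wolpert}
The Weil-Petersson metric has negative sectional curvature. Each $\ell_c$ is strictly convex along geodesics. The space $\T$ is exhausted by compact convex sets, and any two of its points are joined by a unique geodesic in $\T$.
\end{Prop}

By the Cartan-Hadamard theorem $\T$ is a $CAT(0)$ space, and hence so is $\Tbar$ \cite[II.4.1, II.3.11]{BH}. Geodesics will always have constant speed. In a $CAT(0)$ space, local geodesics are geodesics, and $t\mapsto d(u(t),v(t))$ is convex for any two geodesics $u,v$ \cite[II.1.4, II.2.2]{BH}.

\begin{Prop}[{\cite{A,B1,M}; see also \cite[\S2]{W4}}]\label{P:masur}
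The space $\Tbar$ is $\Gamma$-equivariantly homeomorphic to the augmented Teichm\"uller space of marked noded surfaces. Let $N(p)$ denote the multicurve of nodes of $p\in\Tbar$, so that $N(\gamma p)=\gamma N(p)$, and $p\in\T$ if and only if $N(p)=\emptyset$.
\begin{enumerate}
\item The stratum $\{p:N(p)=N\}$ is the product of the Teichm\"uller spaces of the components of $\Sigma\setminus N$.
\item Each $\ell_c$ extends to a continuous function $\Tbar\to[0,\infty]$. It vanishes at $p$ exactly when $c\in N(p)$, and is infinite at $p$ exactly when $c$ crosses $N(p)$.
\item The marked surfaces obtained by opening each node $zw=0$ of $p$ to an annulus $zw=t$ converge to $p$ as $t\downarrow0$.
\item The quotient $\Tbar/\Gamma$ is compact.
\end{enumerate}
\end{Prop}

Three consequences follow quickly.

\begin{Lem}\label{L:basic}
\begin{enumerate}
\item Each $\ell_c$ is convex along geodesics of $\Tbar$.
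\item Every $p\in\Tbar$ has a neighborhood in which $N(q)\subset N(p)$.
\item Every $\Gamma$-orbit in $\Tbar$ is discrete.
\end{enumerate}
\end{Lem}

\begin{proof}
For (1), approximate the endpoints of a segment by points of $\T$. The geodesics joining these points converge to the segment, and $\ell_c$ is continuous.

For (2), extend $N(p)$ to a pants decomposition $P$. At points $q$ near $p$ the curves of $P$ have finite length, so no node of $q$ crosses $P$, and $N(q)\subset P$. The curves of $P\setminus N(p)$ have positive length near $p$, so they are not nodes of $q$.

For (3), if $\gamma p$ lies in this neighborhood, then $\gamma N(p)=N(p)$, since the two sets have the same size. Thus $\gamma$ acts on the stratum of $p$ as a mapping class of $\Sigma\setminus N(p)$, and the group of these acts properly discontinuously on the stratum.
\end{proof}

The main result of this section is non-refraction (cf.\ \cite[Theorems 3.6 and 3.7]{DW}, \cite[\S5]{W4}, \cite{Y}).

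\begin{Thm}\label{T:nodes}
If $I$ is an open interval and $u:I\to\Tbar$ is a geodesic, then $N(u(t))$ does not depend on $t$.
\end{Thm}

The proof needs two rough estimates, one from each side. The first is essentially the computation by which Wolpert \cite{W1} and Chu \cite{C} showed that the metric is incomplete.

\begin{Lem}\label{L:upper}
Given $p\in\Tbar$ and a curve $\beta$, there are a constant $C$ and points $x_h\in\T$, $h\geq4$, such that
$$
d(x_h,p)\leq Ch^{-1/2}\ ,\qquad \ell_\beta(x_h)\leq C\log h\ .
$$
\end{Lem}

\begin{proof}
If $p\in\T$, take $x_h=p$. Otherwise each node of $p$ gives two cusps. Choose disjoint neighborhoods of these cusps, each conformally identified with $\R/\Z\times[0,\infty)$, with coordinates $(\theta,y)$. Let $K_a$ be the open surface that remains when the parts $y\geq a$ are removed. Form $x_h$ from $K_h$ by identifying $(\theta,y)$ in one cusp with $(-\theta,h-y)$ in its partner, for $0<y<h$. Each node is thereby replaced by a flat cylinder $\R/\Z\times(0,h)$. Choose a marking of $x_4$ compatible with that of $p$, and carry it to $x_h$ by stretching the parts $1\leq y\leq 3$ of the cylinders in the $y$ direction. This is the family of Proposition \ref{P:masur} (3) with $t=e^{-2\pi h}$, so $x_h\to p$.

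By the Schwarz lemma, the hyperbolic metric of $x_h$ is bounded above on $K_2$ by the hyperbolic metric of $K_2$, which is independent of $h$. For the same reason, its length density on each cylinder is at most
\begin{equation}\label{E:schwarz}
\frac{\pi}{h\sin(\pi y/h)}\leq\frac{\pi}{2\min\{y,h-y\}}\ .
\end{equation}
The curve $\beta$ is represented on $x_h$ by fixed compact arcs in $K_2$, together with a fixed number of segments $\{\theta\}\times[1,h-1]$. By (\ref{E:schwarz}) each segment has length at most $\pi\log(h/2)$. This gives the second inequality.

To pass from $x_h$ to $x_{h+s}$, stretch the middle third of each cylinder in the $y$ direction by the factor $1+3s/h$. Differentiating at $s=0$, we see that the velocity of the path $h\mapsto x_h$ is represented by a Beltrami differential of modulus $3/(2h)$ supported on the middle thirds. By (\ref{E:schwarz}) these have hyperbolic area $O(1/h)$. By (\ref{E:norm}) the speed is thus $O(h^{-3/2})$, and integrating from $h$ to $\infty$ gives the first inequality.
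\end{proof}

The second estimate is a weak form of a gradient bound of Wolpert \cite{W5}. In this form it follows from convexity.

\begin{Lem}\label{L:lower}
If $c\in N(p)$, there is $\rho>0$ such that $\ell_c(x)\leq d(x,p)/\rho$ for all $x\in\T$ with $d(x,p)\leq\rho$.
\end{Lem}

\begin{proof}
Choose $\rho$ so that $\ell_c(q)\leq1$ and $N(q)\subset N(p)$ whenever $d(q,p)\leq\rho$. Prolong the geodesic from $p$ to $x$ beyond $x$, as a Riemannian geodesic of $\T$. If the prolongation broke down at distance at most $\rho$ from $p$, it would end at a point $q\notin\T$. A node $c'$ of $q$ would also be a node of $p$. Then $\ell_{c'}$ would vanish at $p$ and at $q$, and by convexity at $x$, which is impossible. So the prolongation reaches a point at distance $\rho$ from $p$. There $\ell_c\leq1$, while $\ell_c(p)=0$, and convexity gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nodes}]
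Fix a curve $\beta$. For $p\in\Tbar$ set
$$
m_\varepsilon(p)=\inf\{\ell_\beta(x):x\in\T,\ d(x,p)<\varepsilon\}\ ,\qquad
\nu(p)=\limsup_{\varepsilon\to0}\frac{m_\varepsilon(p)}{\log(1/\varepsilon)}\ .
$$
Taking $h=(2C/\varepsilon)^2$ in Lemma \ref{L:upper} shows that $\nu(p)<\infty$.

Next, $\nu\circ u$ is convex. Let $a,b\in I$, and let $x,x'\in\T$ be at distance less than $\varepsilon$ from $u(a)$ and $u(b)$, respectively. The geodesic $v:[0,1]\to\T$ from $x$ to $x'$ satisfies $d\bigl(v(s),u((1-s)a+sb)\bigr)<\varepsilon$. Hence
$$
m_\varepsilon\bigl(u((1-s)a+sb)\bigr)\leq\ell_\beta(v(s))\leq(1-s)\ell_\beta(x)+s\ell_\beta(x')\ .
$$
Taking infima over $x$ and $x'$ shows that $m_\varepsilon\circ u$ is convex, and the convexity inequality passes to the upper limit. Being finite and convex on an open interval, $\nu\circ u$ is continuous.

If $\beta$ does not cross $N(p)$, then $\ell_\beta$ is bounded near $p$, and $\nu(p)=0$. If $\beta$ crosses some $c\in N(p)$, then Lemma \ref{L:lower} and (\ref{E:collar}) give $m_\varepsilon(p)\geq2\log(\rho/\varepsilon)$ for $\varepsilon\leq\rho$, and $\nu(p)\geq2$. By continuity, $\beta$ crosses $N(u(t))$ either for every $t\in I$ or for none. This holds for all $\beta$, so $N(u(t))$ is constant by Section \ref{S:mcg}.
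\end{proof}

\begin{Rem}
On the interior of a segment from $p$ to $q$, the constant multicurve is $N(p)\cap N(q)$. The two inclusions are parts (1) and (2) of Lemma \ref{L:basic}. This is the usual formulation of non-refraction.
\end{Rem}

\section{Proof of Theorem \ref{T:axis}}\label{S:existence}

The existence of a point of least displacement has nothing to do with surfaces, or with curvature.

\begin{Prop}\label{P:attained}
Let a group $G$ act by isometries on a geodesic metric space $X$, with compact quotient and discrete orbits. Suppose that $\gamma_j\in G$ and $x_j\in X$ satisfy $d(x_j,\gamma_jx_j)\to L<\infty$. Then for some $j$ there is $p\in X$ with $d(p,\gamma_jp)\leq L$.
\end{Prop}

\begin{proof}
For each orbit $[x]$, choose $r[x]>0$ so that distinct points of the orbit are at least $2r[x]$ apart. In particular orbits are closed, and $\bar d([x],[y])=\inf_{g\in G}d(gx,y)$ makes $X/G$ a compact metric space. Short distances can be measured in the quotient:
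\begin{equation}\label{E:short}
d(x,y)<\max\{r[x],r[y]\}\quad\Longrightarrow\quad d(x,y)=\bar d([x],[y])\ .
\end{equation}
Indeed, if $d(x,y)<r[x]$, then every other point of $[x]$ is at distance more than $r[x]$ from $y$. The other case is symmetric.

Let $u_j:[0,1]\to X$ be a geodesic from $x_j$ to $\gamma_jx_j$. By Ascoli's theorem we may assume that the projections of the $u_j$ converge uniformly to an $L$-Lipschitz loop $v:[0,1]\to X/G$. There is a partition $0=t_0<\dots<t_k=1$ with
\begin{equation}\label{E:partition}
L(t_{i+1}-t_i)<\max\{r(v(t_i)),r(v(t_{i+1}))\}\qquad\text{for } 0\leq i<k\ .
\end{equation}
To obtain it, use Cousin's covering lemma to divide $[0,1]$ into finitely many closed intervals, each containing a point $t$ such that $L|s-t|<r(v(t))$ for all $s$ in the interval. Then subdivide at these points.

For $i<k$, choose $p_i^j$ in the orbit $v(t_i)$ so that $d(p_i^j,u_j(t_i))\to0$ as $j\to\infty$. Put $p_k^j=\gamma_jp_0^j$, which has the same two properties for $i=k$. Then $d(p_i^j,p_{i+1}^j)\to L(t_{i+1}-t_i)$. Once $j$ is large, (\ref{E:partition}) allows us to apply (\ref{E:short}) to every consecutive pair, and so
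$$
d(p_0^j,\gamma_jp_0^j)\leq\sum_{i=0}^{k-1}d(p_i^j,p_{i+1}^j)
=\sum_{i=0}^{k-1}\bar d\bigl(v(t_i),v(t_{i+1})\bigr)\leq L\ .\qedhere
$$
\end{proof}

The {\bf translation length} of $\gamma\in\Gamma$ is
$$
\twp(\gamma)=\inf\{d(x,\gamma x):x\in\T\}\ .
$$
Since $\T$ is dense, the infimum over $\Tbar$ is the same.

\begin{proof}[Proof of Theorem \ref{T:axis}]
By Proposition \ref{P:masur} (4) and Lemma \ref{L:basic} (3), Proposition \ref{P:attained} applies to the action of $\Gamma$ on $\Tbar$. Taking $\gamma_j=\gamma$ and a minimizing sequence $x_j$, we obtain $p\in\Tbar$ with $d(p,\gamma p)=\twp(\gamma)$.

Suppose that $\gamma p=p$. Then $\gamma$ preserves $N(p)$, which must be empty because $\gamma$ is not reducible. So $\gamma$ fixes a point of $\T$ and is periodic, a contradiction.

Thus $\twp(\gamma)>0$, and the translates of the segment from $p$ to $\gamma p$ under the powers of $\gamma$ form a $\gamma$-equivariant geodesic $u:\R\to\Tbar$ \cite[II.6.8]{BH}. By Theorem \ref{T:nodes} the multicurve $N(u(t))$ is constant. By equivariance it is preserved by $\gamma$, so it is empty. Hence $u$ lies in $\T$, where it is a complete Weil-Petersson geodesic.

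Two $\gamma$-equivariant geodesics in the $CAT(0)$ space $\T$ remain a bounded distance apart. If their images were different, they would bound a flat strip in $\T$ \cite[II.2.13]{BH}, which negative curvature excludes.
\end{proof}

\section{Classification of Weil-Petersson Isometries}\label{S:classification}

Following \cite{DW}, call $\gamma$ {\bf semisimple} if $\twp(\gamma)$ is attained in $\T$. Call it {\bf pseudoperiodic} if it preserves a multicurve $N$, possibly empty, and induces a mapping class of finite order on $\Sigma\setminus N$.

\begin{Thm}[{\cite[Theorem 5.1]{DW}}]
We have $\twp(\gamma)=0$ if and only if $\gamma$ is pseudoperiodic. If $\twp(\gamma)=0$, then $\gamma$ is semisimple if and only if it is periodic. If $\twp(\gamma)>0$, then $\gamma$ is semisimple if and only if it is pseudo-Anosov.
\end{Thm}

\begin{proof}
By Proposition \ref{P:attained} and \cite[II.6.8]{BH}, $\gamma$ fixes a point of $\Tbar$ if $\twp(\gamma)=0$, and translates a geodesic line in $\Tbar$ if $\twp(\gamma)>0$. In the first case $\gamma$ is pseudoperiodic, by proper discontinuity on the stratum of the fixed point. In the second case no nonzero power of $\gamma$ has a fixed point. Then $\gamma$ is not pseudoperiodic, since otherwise some power would fix a stratum pointwise.

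The second assertion is the classical fact that the periodic classes are those with a fixed point in $\T$.

For the third, pseudo-Anosov classes are semisimple by Theorem \ref{T:axis}. The converse is argued as in \cite[Lemma 5.4]{DW}. A semisimple $\gamma$ with $\twp(\gamma)>0$ translates a geodesic line in $\T$, so it is not periodic. If it were reducible, some power would fix a curve $c$, and $\ell_c$ would be both periodic and strictly convex along the line, which is impossible.
\end{proof}

\section{Proof of Theorem \ref{T:proper}}\label{S:proper}

As in \cite{DW}, properness follows from the divergence of axes. We parametrize axes by arc length.

\begin{Thm}[{\cite[Theorem 6.2]{DW}}]\label{T:diverge}
If $\gamma$ and $\gamma'$ are independent pseudo-Anosov classes, then $(t,s)\mapsto d(A_\gamma(t),A_{\gamma'}(s))$ is a proper function on $\R^2$.
\end{Thm}

No limits of measured foliations are needed for this. We use only the negative curvature along one axis, in a way that is familiar from \cite{BF}, \cite{BMM} and \cite[\S\S3--4]{H}.

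Write $A=A_\gamma$ and $L=\twp(\gamma)$, and let $\pi:\Tbar\to A$ be the nearest point projection. Recall that the projection to a closed convex subset of $\Tbar$ is $1$-Lipschitz, and that the distance to such a subset is convex \cite[II.2.4, II.2.5]{BH}. The axis is compact modulo $\gamma$, and $\T$ is locally compact and open in $\Tbar$. So there is $\rho>0$ such that the closed $\rho$-neighborhood $U$ of $A$ in $\Tbar$ lies in $\T$ and is compact modulo $\gamma$.

\begin{Lem}\label{L:tube}
There is $\eta>0$ such that, for all $x_0,x_1\in\T$ at distance at least $\rho$ from $A$:
\begin{enumerate}
\item if $d(\pi x_0,\pi x_1)=L$, then $d(x_0,x_1)\geq L+\eta$;
\item $d(x_0,\gamma x_0)\geq L+\eta\dist(x_0,A)/\rho$.
\end{enumerate}
\end{Lem}

\begin{proof}
Assume $d(\pi x_0,\pi x_1)=L$, and let $y_i$ be the unit speed geodesic from $\pi x_i$ to $x_i$. It is orthogonal to $A$. The function $f(s)=d(y_0(s),y_1(s))$ is convex and $f(0)=L$. By the variation formulas and negative curvature, $f'(0)=0$ and $f''(0)>0$. Hence $f(\rho)>L$.

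The pairs of points at distance exactly $\rho$ from $A$ whose projections are $L$ apart form a set that is compact modulo $\gamma$. So $f(\rho)\geq L+\eta$ for a uniform $\eta>0$. Now (1) follows, because $y_i(\rho)$ is the projection of $x_i$ to the closed convex set $U$. For (2), take $x_1=\gamma x_0$ and apply the convexity of $f$ on $[0,\dist(x_0,A)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:diverge}]
Suppose not. Then the convex function $h(s)=\dist(A_{\gamma'}(s),A)$ is bounded along some unbounded sequence. After replacing $\gamma'$ by its inverse if necessary, this sequence tends to $+\infty$, and so $h$ is nonincreasing.

Assume that $h\geq\rho$ everywhere. For large $S$, the projections of $A_{\gamma'}(0)$ and $A_{\gamma'}(S)$ are at least $S-2h(0)$ apart. By continuity there are times $0=s_0<\dots<s_m\leq S$, with $m=\lfloor(S-2h(0))/L\rfloor$, at which consecutive projections are exactly $L$ apart. Lemma \ref{L:tube} (1) gives $S\geq m(L+\eta)$, which is false for large $S$.

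Therefore $A_{\gamma'}(s)\in U$ for all large $s$. For large $j$ we can then choose $k_j\in\Z$ so that $\gamma^{-k_j}(\gamma')^jA_{\gamma'}(0)$ lies in a fixed compact subset of $\T$. By proper discontinuity, $\gamma^{-k_i}(\gamma')^i=\gamma^{-k_j}(\gamma')^j$ for some $i<j$. Thus $(\gamma')^{j-i}=\gamma^{k_j-k_i}$, contrary to independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:proper}]
Choose a finite generating set containing independent pseudo-Anosov classes $\gamma$ and $\gamma'$. Given $M$, Lemma \ref{L:tube} (2) provides $R$ such that any point moved at most $M$ by both classes lies within $R$ of some $A_\gamma(t)$ and of some $A_{\gamma'}(s)$. Then $d(A_\gamma(t),A_{\gamma'}(s))\leq2R$, and Theorem \ref{T:diverge} bounds $|t|$. So these points form a bounded set.
\end{proof}

\section{A Further Result}

Allowing $\gamma_j$ to vary in Proposition \ref{P:attained} strengthens the lower bound for positive translation lengths in \cite[Theorem 7.6]{DW}.

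\begin{Thm}
The set $\{\twp(\gamma):\gamma\in\Gamma\}$ is a well-ordered subset of $\R$. In particular, its positive elements are bounded away from zero.
\end{Thm}

\begin{proof}
Suppose that $\twp(\gamma_j)$ decreases strictly to $L$. Choose $x_j\in\T$ with $d(x_j,\gamma_jx_j)\to L$. Proposition \ref{P:attained} gives $\twp(\gamma_j)\leq L$ for some $j$, a contradiction.
\end{proof}

\begin{thebibliography}{BMM}

\bibitem[A]{A} W. Abikoff, \emph{Degenerating families of Riemann surfaces}, Ann. of Math. {\bf 105} (1977), 29--44.

\bibitem[B1]{B1} L. Bers, \emph{Spaces of degenerating Riemann surfaces}, in Discontinuous Groups and Riemann Surfaces, Ann. of Math. Studies {\bf 79}, Princeton Univ. Press, 1974, 43--55.

\bibitem[B2]{B2} L. Bers, \emph{An extremal problem for quasiconformal mappings and a theorem by Thurston}, Acta Math. {\bf 141} (1978), 73--98.

\bibitem[BF]{BF} M. Bestvina and K. Fujiwara, \emph{A characterization of higher rank symmetric spaces via bounded cohomology}, Geom. Funct. Anal. {\bf 19} (2009), 11--40.

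\bibitem[Br1]{Br1} M. Bridson, \emph{On the semisimplicity of polyhedral isometries}, Proc. Amer. Math. Soc. {\bf 127} (1999), 2143--2146.

\bibitem[Br2]{Br2} M. Bridson, \emph{Semisimple actions of mapping class groups on $CAT(0)$ spaces}, arXiv:0908.0685.

\bibitem[BH]{BH} M. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem[BMM]{BMM} J. Brock, H. Masur and Y. Minsky, \emph{Asymptotics of Weil-Petersson geodesics I: ending laminations, recurrence, and flows}, Geom. Funct. Anal. {\bf 19} (2010), 1229--1257.

\bibitem[Bu]{Bu} P. Buser, \emph{Geometry and Spectra of Compact Riemann Surfaces}, Birkh\"auser, 1992.

\bibitem[C]{C} T. Chu, \emph{The Weil-Petersson metric in the moduli space}, Chinese J. Math. {\bf 4} (1976), 29--51.

\bibitem[DW]{DW} G. Daskalopoulos and R. Wentworth, \emph{Classification of Weil-Petersson isometries}, Amer. J. Math. {\bf 125} (2003), 941--975; arXiv:math/0208010.

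\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque {\bf 66--67} (1979).

\bibitem[H]{H} U. Hamenst\"adt, \emph{Dynamical properties of the Weil-Petersson metric}, arXiv:0901.4301.

\bibitem[M]{M} H. Masur, \emph{Extension of the Weil-Petersson metric to the boundary of Teichm\"uller space}, Duke Math. J. {\bf 43} (1976), 623--635.

\bibitem[T]{T} A. Tromba, \emph{On a natural algebraic affine connection on the space of almost complex structures and the curvature of Teichm\"uller space with respect to its Weil-Petersson metric}, Manuscripta Math. {\bf 56} (1986), 475--497.

\bibitem[W1]{W1} S. Wolpert, \emph{Noncompleteness of the Weil-Petersson metric for Teichm\"uller space}, Pacific J. Math. {\bf 61} (1975), 573--577.

\bibitem[W2]{W2} S. Wolpert, \emph{Chern forms and the Riemann tensor for the moduli space of curves}, Invent. Math. {\bf 85} (1986), 119--145.

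\bibitem[W3]{W3} S. Wolpert, \emph{Geodesic length functions and the Nielsen problem}, J. Differential Geom. {\bf 25} (1987), 275--296.

\bibitem[W4]{W4} S. Wolpert, \emph{Geometry of the Weil-Petersson completion of Teichm\"uller space}, Surveys in Differential Geometry VIII, International Press, 2003, 357--393.

\bibitem[W5]{W5} S. Wolpert, \emph{Behavior of geodesic-length functions on Teichm\"uller space}, J. Differential Geom. {\bf 79} (2008), 277--334.

\bibitem[Y]{Y} S. Yamada, \emph{On the geometry of Weil-Petersson completion of Teichm\"uller spaces}, Math. Res. Lett. {\bf 11} (2004), 327--344.

\end{thebibliography}

\end{document}
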